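\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\title{Sharp stability threshold and asymptotic stability for the solitons
of the osmosis $K(2,2)$ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using local energy and virial estimates, we decide the stability of every smooth
soliton of the osmosis $K(2,2)$ equation $u_t+(u^2)_x-(u^2)_{xxx}=0$. An explicit
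threshold divides the family. The shallower solitons are orbitally stable in the
energy space, and asymptotically stable among global solutions. The deeper
solitons, the threshold soliton and the limiting peakon are unstable. The results
cover weak solutions, which exist globally when $u^2$ is continued as an odd
function across $u=0$.
\end{abstract}

\section{Introduction}

A soliton is of physical interest mainly when it survives small disturbances.
Stability is therefore a basic question for any nonlinear wave equation. It is a
delicate one for the $K(m,n)$ equations of Rosenau and Hyman \cite{RH}, whose
dispersion degenerates where the solution vanishes \cite{ASWY}.

Xu and Tian \cite{XT} found a peakon and periodic cusp waves of the osmosis
$K(2,2)$ equation
\begin{equation}\label{K}
u_t+(u^2)_x-(u^2)_{xxx}=0 .
\end{equation}
Its travelling waves $u=\varphi(x-ct)$ satisfy
$-c\varphi+\varphi^2-(\varphi^2)''=g$. Zhou and Tian \cite{ZT} gave a smooth
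soliton in closed form for each $c\ne0$ and $-c^2/4<g<-2c^2/9$. The peakon
corresponds to $g=-2c^2/9$. Further travelling waves were obtained in
\cite{ZTF,DPC,CL}, and periodic waves were used in \cite{CDH} to show that the
solution map is not uniformly continuous. To our knowledge, none of these solitons
was known to be either stable or unstable. Here we settle the question for the
whole family, and we describe the long time behaviour near each smooth soliton.

Our threshold is the one suggested by the slope condition of \cite{GSS,BSS}.
Those theorems do not apply, because \eqref{K} has no well-posedness theory in
its energy space, and the energy controls neither a derivative nor the minimum of
$|u|$. The closest result in method is the asymptotic stability theorem of Martel
and Merle \cite{MM} for semilinear KdV equations. From it and from \cite{Ma} we
take the dual variable, the logarithmic derivative as a virial weight, and the
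monotonicity argument. Combining two virial estimates on different scales follows
\cite{KMM}; see also \cite{CM}. We also use Kato smoothing \cite{Ka}, relative
entropy \cite{Da}, and the idea of Constantin and Strauss \cite{CS} of controlling
a maximum by conserved quantities. The main new step is a form of the dual virial
estimate that needs only a one-sided energy inequality and allows $u$ to vanish.

Section 2 contains the statements and two examples. The proofs occupy Section 3.

\section{Main results}

For $c\neq0$ and $-c^2/4<g\le-2c^2/9$, the background $k$ of the wave and its
normalized speed $\nu$ are
\[
k=\tfrac12\bigl(c+\sgn(c)\sqrt{c^2+4g}\bigr),\qquad
\nu=\frac c{2k}\in[\tfrac34,1).
\]
Thus $g=c^2(1-2\nu)/(4\nu^2)$, which decreases with $\nu$. Put
$u(t,x)=k\,[1-q(2|k|t,\sgn(k)x)]$. When $u/k\ge0$, that is $q\le1$,
Eq.~\eqref{K} is equivalent to
\begin{equation}\label{q}
q_t+\partial_xAf(q)=0,\qquad A=1-\partial_x^2,\qquad
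f(q)=\tfrac12\bigl(1-|1-q|(1-q)\bigr).
\end{equation}
We also allow $q>1$ in \eqref{q}. This amounts to continuing $u^2$ as an odd
function across $u=0$.

The waves become $q=Q_\nu(x-\nu t)$, where $Q=Q_\nu$ is even, positive, decreasing
for $x>0$, and
\begin{equation}\label{prof}
4(1-Q)^2Q'^2=Q^2(Q^2-4\beta Q+4\kappa^2),\qquad Q(0)=2\beta-2\gamma ,
\end{equation}
\[
\kappa=\sqrt{1-\nu},\qquad \beta=1-\tfrac23\nu,\qquad
\gamma=\sqrt{\beta^2-\kappa^2}=\tfrac13\sqrt{\nu(4\nu-3)} .
\]
For $\nu>3/4$ we have $Q(0)<1$, and these are the solitons of \cite{ZT}. The
peakon is $Q_{3/4}=e^{-|x|/2}$.

Let $F(q)=\int_0^qf$, so that $F(q)\asymp q^2+|q|^3$. On the energy space
$X=L^2(\R)\cap L^3(\R)$ define
\[
E(q)=\int F(q),\qquad P(q)=\frac12\int qA^{-1}q,\qquad
\dist_\nu(q)=\inf_y\|q(\cdot+y)-Q_\nu\|_X .
\]
The first two are the known energy and nonlocal momentum of the $K(m,m)$ equations
\cite{RZ,Hy}, adapted to the sign of the dispersion and to the background. A
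\emph{weight} is a function $\phi\in W^{2,\infty}(\R)$ such that $\phi'$ and
$\phi''$ decay exponentially. We write
\[
B_\phi(w)=\int\Bigl[\phi'\bigl(\tfrac32w_x^2+\tfrac12w^2\bigr)+\phi''ww_x\Bigr].
\]
For $w\in H^3$ this equals $-\int\phi\,w\,\partial_xAw$.

An \emph{energy solution} on $[0,T)$ is a weakly continuous map $q:[0,T)\to X$
that solves \eqref{q} in distributions and has the following two properties, where
$w=f(q)$. First, $e^{-a|x|}w\in L^2_{\rm loc}([0,T);H^1)$ for all $a>0$. Second,
for $s$ in a set of full measure containing $0$, and for all $t\in(s,T)$,
\begin{equation}\label{LE}
\Bigl[\int\psi(x-Y)F(q)\,dx\Bigr]_s^t\le
\int_s^t\Bigl(B_{\psi(\cdot-Y)}(w)-\dot Y\int\psi'(x-Y)F(q)\,dx\Bigr)dt'
\end{equation}
for every Lipschitz function $Y$ of time and every nonincreasing weight $\psi$
with $\psi(+\infty)=0$. The solution is \emph{global} if $T=\infty$.

Every solution of \eqref{K} with $u-k\in C([0,T);H^4)$ and $u(0)/k\ge0$ gives an
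energy solution. Indeed, the form $u_t+(2u-6u_{xx})u_x=2u_{xxx}u$ of \eqref{K}
shows that the sign of $u$ is preserved, and \eqref{LE} then holds with equality.

\begin{theorem}\label{T1}
The equation
\begin{equation}\label{star}
\artanh\frac{3\sqrt{1-\nu}}{3-2\nu}
=\frac{3\sqrt{1-\nu}\,(80\nu^2-12\nu-3)}{16\nu^2(9-10\nu)}
\end{equation}
has exactly one root $\nu_*$ in $(\frac34,\frac9{10})$. Let
$g_*=c^2(1-2\nu_*)/(4\nu_*^2)$, and let $\nu_0$ be the normalized speed of the wave
with parameters $c,g$.

\smallskip\noindent
{\rm(1)} If $-c^2/4<g<g_*$, that is $\nu_*<\nu_0<1$, the soliton is stable. For
each $\alpha>0$ there is $\delta>0$ such that every energy solution with
$\dist_{\nu_0}(q(0))<\delta$ satisfies $\dist_{\nu_0}(q(t))\le\alpha$ throughout its
existence. Moreover, given $\sigma\in(\nu_0,1)$, if $\delta$ is small enough and
the solution is global, then it converges to a soliton in the sense of
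\eqref{conv} below.

\smallskip\noindent
{\rm(2)} If $g_*\le g\le-2c^2/9$, that is $\frac34\le\nu_0\le\nu_*$, the wave is
unstable. There are $\alpha>0$ and smooth data $q^0_j<1$, converging to $Q_{\nu_0}$
in $X$, such that no energy solution starting from $q_j^0$ is global and satisfies
\begin{equation}\label{trap}
\dist_{\nu_0}(q(t))\le\alpha\qquad\text{for all }t\ge0 .
\end{equation}
For $\nu_0>\frac34$ one can take $q^0_j=(1+1/j)Q_{\nu_0}$ with $j$ large.
\end{theorem}

The convergence in (1) is a case of the next result, which also covers the
unstable solitons.

\begin{theorem}\label{T2}
Let $\frac34<\nu_0<\sigma<1$, and let $\alpha>0$ be small enough. For every global
energy solution satisfying \eqref{trap} there are $\nu_+=\nu_0+O(\alpha)$ and a
Lipschitz function $y$ such that, as $t\to\infty$,
\begin{equation}\label{conv}
\|q(t)-Q_{\nu_+}(\cdot-y(t))\|_{(L^2\cap L^3)(-\infty,\sigma t)}\to0,
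\qquad y(t)/t\to\nu_+ .
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
For every $q^0\in X$, Eq.~\eqref{q} has a global energy solution with $q(0)=q^0$.
\end{theorem}

We do not claim that energy solutions are unique, or that those of
Theorem~\ref{T3} keep $q\le1$. Thus for $H^4$ solutions of \eqref{K} itself with
$u(0)/k\geq0$, orbital stability holds during the whole lifespan, and convergence
holds if the lifespan is infinite. Instability means that the solution leaves a
fixed neighbourhood of the orbit or breaks down in finite time.

\begin{example}
The two solitons drawn in \cite{ZT} have $c=\pm2$ and $g=-0.9999$. Then
$k=\pm1.01$ and $\nu_0=100/101>9/10$, so both fall under case (1).
\end{example}

\begin{example}
The two sides of \eqref{star} are about $4.00$ and $3.69$ at $\nu=0.751$, and about
$3.65$ and $3.71$ at $\nu=0.752$. Hence $0.751<\nu_*<0.752$. The smooth soliton
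with $c=1.502$ and $g=-0.502$ has $k=1$, $\nu_0=0.751$ and $\min u\approx0.038$.
It is unstable.
\end{example}

\section{Proof of main results}

Let $h=f^{-1}$ and $H(w)=\int_0^wh$. The convex functions $F$ and $H$ are
conjugate, so
\begin{equation}\label{young}
\Phi(q,\omega):=F(q)+H(\omega)-q\omega\ge0,
\end{equation}
with equality exactly when $\omega=f(q)$. We write $S_\sigma=E-\sigma P$, and
$\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. The weights
$\psi_\ell(x)=\frac12(1-\tanh(x/\ell))$ satisfy
$|\psi_\ell''|\le\frac2\ell|\psi_\ell'|$. In particular
\begin{equation}\label{kato}
B_{\psi_2}(w)\le-\frac14\int|\psi_2'|(w_x^2+w^2).
\end{equation}

\subsection{The soliton family}

With $Q=Q_\nu$ and $W=W_\nu=f(Q)=Q-Q^2/2$, the profile equations read
\begin{equation}\label{W}
AW=\nu Q,\qquad W'^2=W^2-2\nu H(W),\qquad H(W)=\tfrac12Q^2-\tfrac13Q^3 .
\end{equation}
For $\nu>3/4$, $W$ is a symmetric homoclinic orbit to a hyperbolic point of a
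smooth planar system. Hence $Q$ is smooth in $(\nu,x)$. It and its derivatives are
$O(e^{-a|x|})$ for each $a<\kappa$, locally uniformly in $\nu$. We put
$\Lambda=\partial_\nu Q$. For all $\nu\ge3/4$, \eqref{W} gives
\begin{equation}\label{logc}
\Bigl(-\frac{W'}W\Bigr)'=\frac{\nu\,(QW-2H(W))}{W^2}=\frac{\nu Q^3}{6W^2}>0 .
\end{equation}
As $\nu\downarrow3/4$, the $W_\nu$ are bounded in $C^2$. Any limit solves \eqref{W}
with $W(0)=1/2$ and $W''(0)<0$, so it is $W_{3/4}$. The log-concavity \eqref{logc}
makes the exponential decay uniform. Therefore $Q_\nu\to Q_{3/4}$ in $X$.

Let $\cE(\nu)=E(Q_\nu)$ and $d(\nu)=S_\nu(Q_\nu)$. From $W=\nu A^{-1}Q$ we get
\begin{equation}\label{slope}
\frac d{d\nu}P(Q_\nu)=\frac{\cE'}\nu,\qquad d'=-P(Q_\nu),\qquad
\frac d{d\nu}S_\sigma(Q_\nu)=\frac{\nu-\sigma}\nu\,\cE' ,
\end{equation}
and, if $\lambda>0$, $\lambda\neq1$ and $\lambda Q\le1$,
\begin{equation}\label{scale}
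S_\nu(\lambda Q)=\Bigl(\frac{\lambda^2}4-\frac{\lambda^3}6\Bigr)\int Q^3<d(\nu).
\end{equation}

\begin{lemma}\label{Lslope}
Eq.~\eqref{star} has exactly one root $\nu_*\in(\frac34,\frac9{10})$. We have
$\cE'>0$ on $(\frac34,\nu_*)$ and $\cE'<0$ on $(\nu_*,1)$.
\end{lemma}

\begin{proof}
On $x\ge0$ write $Q=2\beta-2\gamma\cosh\vartheta$, where
$0\le\vartheta<\theta:=\artanh(\kappa/\beta)$. By \eqref{prof},
$dx=2(1-Q)Q^{-1}d\vartheta$. With $I_j=\int_0^\theta Q^jd\vartheta$ this gives
$\cE=2I_1-\frac83I_2+\frac23I_3$. We have $Q_\vartheta^2=Q^2-4\beta Q+4\kappa^2$ and
$Q_{\vartheta\vartheta}=Q-2\beta$. Integrating $(Q^jQ_\vartheta)_\vartheta$ for
$j=0,1,2$ yields
\[
I_1=2\beta\theta-2\kappa,\qquad I_2=3\beta I_1-2\kappa^2\theta,\qquad
3I_3=10\beta I_2-8\kappa^2I_1 .
\]
Hence
\[
27\cE=-\tfrac43(4\nu-3)(20\nu^2-12\nu-9)\,\theta+2\kappa(30+48\nu-80\nu^2).
\]
Since $\theta'=-3(2\nu-1)/\bigl(2\kappa\nu(4\nu-3)\bigr)$, we obtain
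\[
27\cE'=32\nu(9-10\nu)\,\theta-\frac{6\kappa}\nu(80\nu^2-12\nu-3).
\]
This is negative for $\nu\ge9/10$. On $(\frac34,\frac9{10})$ it has the sign of the
left side of \eqref{star} minus the right side. The left side is $\theta$, which
decreases from $+\infty$. The right side increases to $+\infty$, because
$\kappa/(9-10\nu)$ and $80-12\nu^{-1}-3\nu^{-2}$ are positive and increasing.
\end{proof}

\subsection{Orbital stability}

\begin{lemma}\label{Lcons}
An energy solution satisfies $E(q(t))\le E(q(0))$ and $P(q(t))=P(q(0))$. Moreover
$p=A^{-1}q$ is continuous in time with values in $H^1$.
\end{lemma}

\begin{proof}
For the first claim use \eqref{LE} and \eqref{kato} with constant $Y\to+\infty$.
Next, $p_t=-w_x$ and $qw_x=H(w)_x$. So for $\chi\in C_c^\infty(\R)$,
\[
\frac d{dt}\,\frac12\int\chi(p^2+p_x^2)=\int(\chi q-\chi'p_x)p_t
=\int\bigl[\chi'H(w)-(\chi'p_x)_xw\bigr].
\]
On compact time intervals, $H(w)$ is bounded in $L^1$, $w$ in $L^2+L^{3/2}$, and
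$p_x,p_{xx}$ in $X$. Dilating $\chi$ to $1$ shows that $P=\frac12\|p\|_{H^1}^2$ is
constant. Weak continuity then implies strong continuity.
\end{proof}

Let $M(\nu)=W_\nu(0)/\nu$. This function is continuous and strictly decreasing,
because $\beta$ decreases and $\gamma$ increases. Suppose that $q\in X$ and
$\max A^{-1}q=M(\nu)$, and put $\omega=\nu A^{-1}q$. The function
$U(s)=s^2-2\nu H(s)$ is nonnegative for $s\le W(0)$. This follows from \eqref{W}
for $s\geq0$, and from $H(s)\le s^2/2$ for $s<0$. Hence
\begin{equation}\label{bog}
S_\nu(q)-\int\Phi(q,\omega)=\frac1{2\nu}\int\bigl(\omega_x^2+U(\omega)\bigr)
\ge\frac2\nu\int_0^{W(0)}\sqrt{U(s)}\,ds=d(\nu).
\end{equation}
The last identity holds because $q=Q_\nu$ gives equality and $\Phi(Q,W)=0$.

Now let $\nu_0>\nu_*$. Take energy solutions $q_j$ with $q_j(0)\to Q_{\nu_0}$ in
$X$, and arbitrary times $t_j$. It suffices to show that
$\dist_{\nu_0}(q_j(t_j))\to0$ along a subsequence. Fix a compact interval
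$J\subset(\nu_*,1)$ with $\nu_0$ in its interior. Whenever
$\max A^{-1}q_j(t)=M(\nu)$ with $\nu\in J$, \eqref{bog} and Lemma~\ref{Lcons} give
\[
d(\nu)+\int\Phi(q_j,\nu A^{-1}q_j)\le S_\nu(q_j(0))
=d(\nu_0)+(\nu-\nu_0)d'(\nu_0)+o(1),
\]
uniformly in $t$. By \eqref{slope} and Lemma~\ref{Lslope}, $d$ is strictly convex
on $J$. The maximum is continuous in time, so for large $j$ the value $\nu$ never
reaches the ends of $J$. At the times $t_j$ it follows that $\nu\to\nu_0$ and
$\int\Phi\to0$.

Translate $q_j(t_j)$ so that the maximum is attained at $0$, and pass to a weak
limit $\bar q$ in $X$. Then $\nu A^{-1}q_j(t_j)$ converges locally uniformly to
$\bar\omega=\nu_0A^{-1}\bar q$. Convexity in $q$ gives $\Phi(\bar q,\bar\omega)=0$.
So $A\bar\omega=\nu_0h(\bar\omega)$, with $\bar\omega(0)=W_{\nu_0}(0)$ and
$\bar\omega'(0)=0$. By uniqueness for this ODE, $\bar q=Q_{\nu_0}$. Finally
$\ep_j=q_j(t_j)-Q_{\nu_0}$ tends weakly to zero, and $Q_{\nu_0}(0)<1$, so
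\[
\frac1C\int(\ep_j^2+|\ep_j|^3)\le
E(q_j(t_j))-\cE(\nu_0)-\langle W_{\nu_0},\ep_j\rangle\le o(1).
\]
This proves the orbital stability in Theorem~\ref{T1}(1).

\subsection{The virial estimate}

Fix $\nu_0\in[\frac34,1)$, and let $q$ be a global energy solution satisfying
\eqref{trap} with $\alpha$ small. Write $Q_0,W_0,\Lambda_0$ for the profiles at
$\nu_0$, and put $a=\frac14\sqrt{1-\nu_0}$. Choose an odd $\Theta_1\in C_c^\infty$
with $\langle Q_0',\Theta_1\rangle\ne0$. If $\nu_0>3/4$, choose an even
$\Theta_2\in C_c^\infty$ with $\langle\Lambda_0,\Theta_2\rangle\neq0$. For the
peakon, let $\Theta_2=W_0$.

Pairings of $q(t)$ with test functions are Lipschitz in $t$, and $A^{-1}q$ is
continuous in $H^1$. The implicit function theorem therefore gives Lipschitz
functions $y(t),\nu(t)$ such that
\[
\ep=q(t,\cdot+y)-Q_\nu,\qquad \|\ep\|_X+|\nu-\nu_0|\le C\alpha,\qquad
\langle\ep,\Theta_1\rangle=0 .
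\]
Put $b=\langle\ep,\Theta_2\rangle$. If $\nu_0>3/4$, then $\nu(t)$ is determined by
$b=0$. For the peakon we fix $\nu\equiv3/4$ and omit all terms containing
$\dot\nu$; in that case $b$ need not vanish.

With $Q=Q_{\nu(t)}$ and $W=f(Q)$, define
\begin{gather*}
\zeta=f(Q+\ep)-W,\qquad G=F(Q+\ep)-F(Q)-W\ep,\qquad r=\zeta-(1-Q)\ep,\\
\eta=A^{-1}\ep,\qquad z=\zeta-\nu_0\eta,\qquad \cL=(1-Q_0)-\nu_0A^{-1}.
\end{gather*}
Since $f'(q)=|1-q|$ and $1-Q\ge C^{-1}\min(|x|,1)$, we have pointwise
\begin{equation}\label{pt}
|\zeta|\asymp|\ep|(1-Q+|\ep|),\quad \min(|x|,1)|\ep|\le C|\zeta|,\quad
0\le G\le\ep\zeta,\quad |r|\le\tfrac12\ep^2,
\end{equation}
and
\begin{equation}\label{G}
G\le\tfrac12\zeta^2+CQ\ep\zeta+C\ep^2|\zeta| .
\end{equation}
Where $Q\ge1/2$, \eqref{G} follows from $G\le\ep\zeta$. Elsewhere it follows from
$G=\frac12\ep\zeta+O(|\ep|^3)$, $\ep=\zeta+Q\ep-r$ and $|\ep|\le C|\zeta|$.

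Fix $R_0\ge2/a$, large in terms of $\nu_0$. For $R\ge R_0$ put $\rho=\sech(x/R)$
and
\[
N_R^2=\int\rho^2(\zeta_x^2+\zeta^2),\qquad n=\int e^{-a|x|}|\ep|,\qquad \cN=N_R+n .
\]
Until $R$ is fixed, constants $C$ do not depend on $R$ or on small $\alpha$.
Estimates are meant for almost every $t$. We claim that
\begin{equation}\label{est}
\begin{gathered}
\|\rho\zeta\|_\infty\le CN_R,\qquad \|\rho\eta\|_2+\|\rho\eta_x\|_2\le C\cN,\\
\|\rho\ep^2\|_2+\|\rho(z-\cL\ep)\|_2\le C\alpha^{1/3}N_R .
\end{gathered}
\end{equation}
The first bound is Sobolev's inequality. For the second, use
$|\eta|+|\eta_x|\le e^{-|\cdot|}*|\ep|$ and $\rho(x)\le e^{|x-x'|/R}\rho(x')$.
The part of $\ep$ on $|x|<1$ has $L^1$ norm at most $Cn$, and $|\ep|\le C|\zeta|$
elsewhere. For the third, \eqref{pt} gives
$\ep^2\le C|\zeta|\min\{1,|\ep|/\min(|x|,1)\}$. Splitting at $|x|=\alpha^{2/3}$
shows that the last factor has $L^2$ norm at most $C\alpha^{1/3}$. Finally,
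$z-\cL\ep=r+(Q_0-Q)\ep$, and the last term is zero for the peakon and
$O(\alpha|\zeta|)$ otherwise.

The equation for $\ep$ is
\begin{equation}\label{eps}
\ep_t=-\partial_xA\zeta+\dot y\,\ep_x+v,\qquad v=(\dot y-\nu)Q'-\dot\nu\Lambda .
\end{equation}
Differentiating the orthogonality conditions bounds $|\dot y-\nu|+|\dot\nu|$ by a
multiple of the integral of $|\ep|+|\zeta|$ over a fixed compact set. Thus
\begin{equation}\label{mod}
|\dot y-\nu|+|\dot\nu|\le C\min(\alpha,\cN).
\end{equation}
We shall twice use the identity
\begin{equation}\label{pol}
B_\phi(w_1+w_2)=B_\phi(w_1)-\int(w_1)_xA(\phi w_2)
+\int\bigl(\phi(w_1+w_2)\bigr)_xAw_2 .
\end{equation}
For test functions it follows from $B_\phi(w)=-\int\phi w\,\partial_xAw$. By density
it extends to $w_1\in H^1_{\rm loc}$ and $w_2\in H^2_{\rm loc}$ in our two
applications, where $w_2$ decays exponentially or $\phi$ has compact support.

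\begin{lemma}\label{Lrel}
For a weight $\phi$ let
\[
D(\phi)=B_\phi(\zeta)-\dot y\int\phi'G+\int\phi\bigl[(1-Q)v\ep-\nu Q'r\bigr].
\]
If $\phi$ is nondecreasing, then
$\int_0^TD(\phi)\,dt\le\bigl[\int\phi G-\phi(+\infty)E(q)\bigr]_0^T$.
\end{lemma}

\begin{proof}
We work in the frame of $y$, where $G=F(q)+H(W)-Wq$. By \eqref{LE} with
$\psi=\phi(+\infty)-\phi$, the increment of $\int\phi F(q)-\phi(+\infty)E(q)$ is at
least the time integral of $B_\phi(w)-\dot y\int\phi'F(q)$. The function
$\phi W\in H^2$ decays exponentially, so by mollification it is an admissible test
function. This gives
\[
\frac d{dt}\int\phi\,(H(W)-Wq)=\int w_xA(\phi W)+\dot y\int(\phi W)'q
-\dot\nu\int\phi(1-Q)\Lambda\ep .
\]
Add the two relations. By \eqref{pol} and $AW=\nu Q$,
\[
B_\phi(w)+\int w_xA(\phi W)=B_\phi(\zeta)-\nu\int\phi Q'\zeta .
\]
The terms with $\dot y$ add up to $\dot y\int(\phi W'\ep-\phi'G)$. It remains to
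use $Q'\zeta=Q'r+W'\ep$.
\end{proof}

Our first weight is $\phi_R=R\tanh(x/R)$. It satisfies $\phi_R'=\rho^2$,
$|\phi_R''|\le2\rho^2/R$ and $|\phi_R|\le|x|$. By \eqref{pt}, \eqref{est} and
\eqref{mod},
\[
\int\bigl(Q\ep\zeta+|\phi_RQ'r|\bigr)\le C\int e^{-2a|x|}\ep\zeta\le CnN_R,\qquad
\int|\phi_Rv\ep|\le Cn\cN,
\]
and $\int\rho^2\ep^2|\zeta|\le C\alpha^{1/3}N_R^2$. Also
$0<\dot y\le(1+\nu_0)/2<1$. Using \eqref{G}, we find $\delta_1,C_1>0$, independent
of $R\geq R_0$ and of small $\alpha$, such that
\begin{equation}\label{vir1}
D(\phi_R)\ge\delta_1\cN^2-C_1n^2 .
\end{equation}

To control $n$ we use the bounded functions
\[
V=-Q_0'/W_0,\qquad \mu=-W_0'/W_0=(1-Q_0)V .
\]
By \eqref{logc}, $\mu'$ is positive and Lipschitz, even for the peakon. Fix
$\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put
$\chi_R=\chi(\cdot/R)$, $\mu_R=\chi_R\mu$, $V_R=\chi_RV$ and
\[
K=\int\Bigl(\frac{\nu_0^2}2V_R\eta^2-\nu_0\mu_R\eta\ep\Bigr).
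\]
For a smooth soliton, $\int\mu_RG+K$ agrees to second order with the dual virial
functional $\frac12\int V_Rz^2$. Unlike the latter, it can be handled by means of
\eqref{LE}.

\begin{lemma}\label{Ldual}
There is a constant $C_R$, depending on $R$, such that
\[
D(\mu_R)+\dot K\ge\frac32\int\chi_R\,\mu'(z_x+\mu z)^2
-\Bigl(\frac CR+C_R\alpha^{1/3}\Bigr)\cN^2 .
\]
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to $C_R\alpha^{1/3}\cN^2$. Let
$v_0=(\dot y-\nu)Q_0'-\dot\nu\Lambda_0$, so that $\|v-v_0\|_2\le C\alpha\cN$. We have
$\eta\in L^\infty H^2$ and, by \eqref{eps},
\[
\eta_t=-z_x+(\dot y-\nu_0)\eta_x+A^{-1}v\in L^2_{\rm loc}.
\]
So $K$ is bounded and locally absolutely continuous, with
\[
\dot K=\int\Gamma\eta_t,\qquad \Gamma=-\nu_0V_R\cL\ep-\nu_0A(\mu_R\eta).
\]
Since $|\mu\ep|\le C|\zeta|$, \eqref{est} gives $\|\Gamma\|_2\le C_R\cN$. By
\eqref{est} and \eqref{mod},
\begin{equation}\label{Kdot}
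\dot K\simeq\nu_0\int V_Rzz_x+\nu_0\int z_xA(\mu_R\eta)+\int\Gamma A^{-1}v_0 .
\end{equation}

The function $\ep\zeta-G=H(W+\zeta)-H(W)-Q\zeta$ is locally absolutely continuous,
with derivative $\ep\zeta_x-Q'r$. Hence
$\int(\mu_R\zeta)_x\ep=\int(\mu_R'G+\mu_RQ'r)$. Apply \eqref{pol} to
$\zeta=z+\nu_0\eta$:
\[
B_{\mu_R}(\zeta)=B_{\mu_R}(z)-\nu_0\int z_xA(\mu_R\eta)
+\nu_0\int(\mu_R'G+\mu_RQ'r).
\]
By \eqref{pt}, $\int(|\mu_R'|G+|\mu_RQ'r|)\le C_R\cN^2$. Since $\dot y$ and $\nu$
are $\nu_0+O(\alpha)$, we get
\begin{equation}\label{Dmu}
D(\mu_R)\simeq B_{\mu_R}(z)-\nu_0\int z_xA(\mu_R\eta)+\int\mu_R(1-Q_0)v_0\ep .
\end{equation}

The terms with $v_0$ in \eqref{Kdot} and \eqref{Dmu} add up to
$\int V_R\,\cL\ep\,\cL v_0$. Differentiating $W=\nu A^{-1}Q$ gives $\cL Q_0'=0$ and
$\cL\Lambda_0=W_0/\nu_0$. As $\cL$ is symmetric, that sum equals
\[
\frac{\dot\nu}{\nu_0}\int\chi_RQ_0'\,\cL\ep
=\frac{\dot\nu}{\nu_0}\int(\chi_R-1)Q_0'\,\cL\ep=O(e^{-aR}\cN^2).
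\]

We are left with $B_{\mu_R}(z)+\nu_0\int V_Rzz_x$. Differentiating
$\mu'=\mu^2-1+\nu_0Q_0/W_0$ gives $\mu''+\nu_0V=3\mu\mu'+\mu-\mu^3$. This yields
the factorization used in \cite{MM}:
\[
\mu'\bigl(\tfrac32z_x^2+\tfrac12z^2\bigr)+(\mu''+\nu_0V)zz_x
=\tfrac32\mu'(z_x+\mu z)^2+\tfrac12\bigl((\mu-\mu^3)z^2\bigr)_x .
\]
Multiply by $\chi_R$ and integrate. All terms containing a derivative of $\chi_R$
are bounded by $CR^{-1}\int\rho^2(z^2+z_x^2)\le CR^{-1}\cN^2$.
\end{proof}

\begin{lemma}\label{Lco}
For each $\delta>0$ there is $L\geq1$ such that, if $\alpha\le1/L$, then
\[
n^2\le\delta N_{R_0}^2+L\Bigl(\int_{-L}^L\mu'(z_x+\mu z)^2+b^2\Bigr).
\]
\end{lemma}

\begin{proof}
Otherwise take a counterexample for each large $L=j$. Divide its $\ep,\zeta,z$ by
its $n$, and call the results $\ep_j,\zeta_j,z_j$. Then $\int e^{-a|x|}|\ep_j|=1$,
and $\sech(x/R_0)\zeta_j$ is bounded in $H^1$. Along a subsequence,
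$\zeta_j\to\bar\zeta$ locally uniformly and $\ep_j$ converges vaguely to a measure
$\bar\ep$. Since $a<1$, also $A^{-1}\ep_j\to A^{-1}\bar\ep$ locally uniformly.
Moreover
\[
(z_j/W_0)_x=((z_j)_x+\mu z_j)/W_0\to0\quad\text{in }L^2_{\rm loc},
\]
so $\bar\zeta-\nu_0A^{-1}\bar\ep$ is a multiple of $W_0$. Using \eqref{est}, we
obtain for some $\lambda\in\R$
\begin{equation}\label{lim}
A\bar\zeta-\nu_0\bar\ep=\lambda Q_0,\qquad(1-Q_0)\bar\ep=\bar\zeta,\qquad
\langle\bar\ep,\Theta_1\rangle=\langle\bar\ep,\Theta_2\rangle=0 .
\end{equation}
We show that $\bar\ep=0$, and hence $\bar\zeta=0$.

If $\nu_0>3/4$, both $W_0'$ and $\bar\zeta-\lambda(1-Q_0)\Lambda_0$ are annihilated
by $A-\nu_0/(1-Q_0)$. Their Wronskian is constant and integrable, hence zero. So
$\bar\ep$ is a combination of $Q_0'$ and $\Lambda_0$, and it vanishes by the
orthogonality conditions.

For the peakon, $\bar\ep$ may have an atom at $0$. The function
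$\bar\zeta/(1-Q_0)$ is integrable near $0$, so $\bar\zeta(0)=0$. Also $\bar\zeta''$
is a measure, so $\bar\zeta'$ is locally bounded. Therefore
$\bar\zeta'W_0'-\bar\zeta W_0''$ tends to $0$ as $x\to0$. This Wronskian is
integrable, and on each half-line its derivative $-\lambda Q_0W_0'$ has one sign.
So it vanishes identically, and $\lambda=0$. It follows that
$\bar\zeta=a_1W_0'+a_2|W_0'|$ and $\nu_0\bar\ep=A\bar\zeta$. Now
$0=\langle\bar\ep,W_0\rangle=\langle\bar\zeta,Q_0\rangle$ gives $a_2=0$. Then
$\bar\ep=a_1Q_0'$, and orthogonality to $\Theta_1$ gives $a_1=0$.

In both cases $\zeta_j\to0$ locally uniformly, and $|\zeta_j|\le Ce^{a|x|/2}$. By
\eqref{pt}, $\ep_j\to0$ almost everywhere and
$\int_{|x|>1}e^{-a|x|}|\ep_j|\to0$. Assume that $\zeta_j(0)\ge0$ along a
subsequence; the other sign is symmetric. The functions $\ep_j$ and $\zeta_j$ have
the same sign, and $\zeta_j$ is bounded in $C^{1/2}[-1,1]$. So on $[-1,1]$ the
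negative parts satisfy $\ep_j^-\le C\zeta_j^-/|x|\le C|x|^{-1/2}$. By dominated
convergence, $\int_{-1}^1\ep_j^-\to0$. Vague convergence to zero then gives
$\int_{-1}^1\ep_j^+\to0$. This contradicts $\int e^{-a|x|}|\ep_j|=1$.
\end{proof}

Apply Lemma~\ref{Lco} with $\delta=\delta_1/(2C_1)$, and put $C_2=C_1L$ and
$\phi=\phi_R+C_2\mu_R$. Fix $R\ge\max(L,R_0)$ large, and then take $\alpha$ small.
The weight $\phi$ is nondecreasing, because
$\phi'\ge\rho^2-CC_2R^{-1}\mathbf 1_{|x|\le2R}$. Since $N_{R_0}\le N_R$,
\eqref{vir1} and Lemmas \ref{Ldual} and \ref{Lco} give
\[
D(\phi)+C_2\dot K\ge\tfrac14\delta_1\cN^2-C_2b^2 .
\]
The boundary terms in Lemma~\ref{Lrel} are bounded, and so is $K$. We arrive at
the virial estimate
\begin{equation}\label{vir}
\int_0^T\cN^2\,dt\le C+C\int_0^Tb^2\,dt ,
\end{equation}
with $C$ independent of $T$ and of small $\alpha$.

\subsection{Instability}

We keep the setting of the previous subsection.

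\begin{lemma}\label{Lrad}
For $0<\sigma<1$ and small $\alpha$, we have $\int G\ge\sigma P(\ep)-Cn^2$.
\end{lemma}

\begin{proof}
Fix $\sigma_1\in(\sigma,1)$. Put $\ep_1=\ep\mathbf 1_{|x|>L}$ and
$\omega=\sigma_1A^{-1}\ep_1$, so that $\|\omega\|_\infty\le C\alpha$. Since
$H''(0)=1$, for large $L$ and small $\alpha$ the inequality \eqref{young} gives
\[
G\ge\ep\omega-\bigl[H(W+\omega)-H(W)-Q\omega\bigr]
\ge\ep\omega-\frac{\omega^2}{2\sigma_1}\qquad\text{on }|x|>L .
\]
As $\frac12\|A^{-1}\ep_1\|_2^2\le P(\ep_1)$, it follows that
$\int G\ge\sigma_1P(\ep_1)$. Finally, $P^{1/2}$ is a norm and
$P(\ep-\ep_1)\le Cn^2$.
\end{proof}

By Lemma~\ref{Lcons}, for all $t$,
\begin{equation}\label{exp}
S_\sigma(q(0))\ge S_\sigma(q(t))=S_\sigma(Q)
+\Bigl(1-\frac\sigma\nu\Bigr)\langle W,\ep\rangle+\int G-\sigma P(\ep).
\end{equation}

\emph{Smooth solitons, $\frac34<\nu_0\le\nu_*$.} Take $\sigma=\nu_0$ if
$\nu_0<\nu_*$, and take $\sigma\in(\nu_*,1)$ if $\nu_0=\nu_*$. In both cases,
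\eqref{slope} and Lemma~\ref{Lslope} show that $\nu\mapsto S_\sigma(Q_\nu)$ has a
local minimum at $\nu_0$. Suppose that \eqref{trap} holds with $\alpha$ small. Since
$b=0$, \eqref{vir} gives a sequence of times along which $n\to0$. Then \eqref{exp}
and Lemma~\ref{Lrad} imply $S_\sigma(q(0))\ge S_\sigma(Q_0)$. But if $\lambda>1$ and
$\lambda Q_0<1$, then \eqref{scale} gives
\[
S_\sigma(\lambda Q_0)=S_{\nu_0}(\lambda Q_0)-(\sigma-\nu_0)\lambda^2P(Q_0)
<S_\sigma(Q_0).
\]
So no global solution with datum $\lambda Q_0$ satisfies \eqref{trap}.

\emph{The peakon, $\nu_0=\frac34$.} Let $\nu_j\downarrow3/4$ with $\nu_j<\nu_*$, and
put
\[
q_j^0=\lambda_jQ_{\nu_j},\qquad \lambda_j=\bigl(P(Q_0)/P(Q_{\nu_j})\bigr)^{1/2}.
\]
Since $P(Q_\nu)$ increases strictly on $[\frac34,\nu_*]$, we have $\lambda_j<1$. The
data are smooth, less than $1$, and converge to $Q_0$ in $X$. By \eqref{scale} and
\eqref{slope},
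\[
S_{\nu_j}(q_j^0)<d(\nu_j)\le d(\nu_0)-(\nu_j-\nu_0)P(Q_0).
\]
As $P(q_j^0)=P(Q_0)$, this means that $S_{\nu_0}(q_j^0)<d(\nu_0)$.

Suppose that a global solution with this datum satisfies \eqref{trap}.
Conservation of $P$ gives $b=\langle W_0,\ep\rangle=-\nu_0P(\ep)$. By \eqref{vir},
along a sequence of times,
\[
n^2\le Cb^2+o(1)\le C\alpha^2P(\ep)+o(1).
\]
Use \eqref{exp} with $\sigma=3/4$ and Lemma~\ref{Lrad} with $\sigma=7/8$. For
$\alpha$ small, independently of $j$, we get along those times
\[
S_{\nu_0}(q_j^0)-d(\nu_0)\ge\tfrac18P(\ep)-Cn^2\ge-o(1).
\]
This is a contradiction, and Theorem~\ref{T1}(2) follows.

\subsection{Convergence to a soliton}

Assume the hypotheses of Theorem~\ref{T2}. Then $b=0$, so by \eqref{vir} and
\eqref{mod} the functions $\cN$, $\dot\nu$ and $\dot y-\nu$ belong to
$L^2(0,\infty)$. The pairing of $\ep(t)$ with any test function is Lipschitz and
square integrable in $t$. Hence $\ep(t)\rightharpoonup0$ in $X$. For small $\alpha$
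we also have $\dot y\le(\nu_0+\sigma)/2$.

Fix $\sigma_1\in(\sigma,1)$. We have $F(q)\le Cf(q)^2$ for all $q$, and there is
$\delta>0$ such that $\sigma_1F(q)\le\frac14(1+\sigma_1)f(q)^2$ for $|q|\le2\delta$.
In \eqref{LE} take $\psi=\psi_\ell$ with $\ell$ large, and take $Y$ affine with slope
$\sigma_1$. Put $\Psi=|\psi_\ell'(x-Y)|$. The integrand on the right of \eqref{LE} is
at most
\[
-\frac{1-\sigma_1}8\int\Psi(w_x^2+w^2)+C\int_{\{|\ep(x-y)|>\delta\}}\Psi w^2
+\int_{\{Q(x-y)>\delta\}}\Psi F(q).
\]
The set in the second term has measure $O(\alpha^2)$, and
$\|\Psi w^2\|_\infty\le C\int\Psi(w_x^2+w^2)$. So the first term absorbs the second.
The third is at most $Ce^{-2|Y-y|/\ell}$. Since $Y-y$ increases at a rate at least
$\sigma_1-\sigma$, we obtain
\begin{equation}\label{mono}
\Bigl[\int\psi_\ell(x-Y)F(q)\Bigr]_s^t\le Ce^{-2L/\ell}
\qquad\text{if }|Y-y|\ge L\text{ on }[s,t],
\end{equation}
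for every $s$ allowed in \eqref{LE}.

First take $s=0$ and the line with $Y(t)=y(t)-L$. Then $Y(0)\to-\infty$ as
$t\to\infty$, so
\begin{equation}\label{left}
\limsup_{t\to\infty}\int_{x<y(t)-L}F(q(t))\le Ce^{-2L/\ell}.
\end{equation}
Next let $\nu_+$ be any limit point of $\nu(t)$. Since $\dot\nu,\cN\in L^2$, there
are allowed times $s_j\to\infty$ with $\nu(s_j)\to\nu_+$ and $\cN(s_j)\to0$. Then
$\ep(s_j)\to0$ locally uniformly. By \eqref{left} and $\psi_\ell(+\infty)=0$, for
each fixed $L$,
\[
\int\psi_\ell(x-y(s_j)-L)F(q(s_j))\to\int\psi_\ell(x-L)F(Q_{\nu_+})\le\cE(\nu_+).
\]
Apply \eqref{mono} from time $s_j$, with $Y(s_j)=y(s_j)+L$. Let $t$, $j$ and $L$
tend to infinity, in that order. Since $\sigma<\sigma_1$, this gives
\[
\limsup_{t\to\infty}\int_{x<\sigma t}F(q(t))\le\cE(\nu_+).
\]
Fatou's lemma along $s_j$ shows that equality holds. Thus $\cE$ is constant on the
set of limit points of $\nu(t)$, which is an interval. By Lemma~\ref{Lslope} this
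interval is a point. So $\nu(t)\to\nu_+$, and $y(t)/t\to\nu_+$ follows from
$\dot y-\nu\in L^2$. Finally, because $\ep\rightharpoonup0$ and
$\sigma t-y\to\infty$,
\[
0\le\int_{x<\sigma t-y}G=\int_{x<\sigma t}F(q(t))-\cE(\nu(t))+o(1)\le o(1).
\]
Here $G\asymp\ep^2+|\ep|^3$, since $\nu_0>3/4$. This proves Theorem~\ref{T2}.
Together with orbital stability, it also gives the last assertion of
Theorem~\ref{T1}(1).

\subsection{Global existence}

For $j\ge2$ define $f_j$ by $f_j(0)=0$ and $f_j'(q)=\max\{1/j,\min(|1-q|,j)\}$. Let
$F_j(q)=\int_0^qf_j$ and $h_j=f_j^{-1}$. Uniformly in $j$,
\begin{equation}\label{fj}
q^2\le CF_j,\qquad F_j\le C\min(F,f_j^2),\qquad |f_j|^{3/2}\le C(1+F_j).
\end{equation}
With $\tau=1/j$, and starting from $q^0$, we solve
\[
q^{i+1}+\tau\partial_xAw^{i+1}=q^i,\qquad w^{i+1}=f_j(q^{i+1}).
\]
Since $\partial_xA$ is skew-adjoint, the map
$w\mapsto(j+\tau\partial_xA)^{-1}(q^i+jw-h_j(w))$ is a contraction of $L^2$ with
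constant $1-j^{-2}$. Its fixed point is $w^{i+1}\in H^3$. By convexity,
$F_j(q^{i+1})-F_j(q^i)\le w^{i+1}(q^{i+1}-q^i)$. So for every weight $\psi\ge0$,
\begin{equation}\label{disc}
\int\psi F_j(q^{i+1})\le\int\psi F_j(q^i)+\tau B_\psi(w^{i+1}).
\end{equation}

Let $q_j(0)=q^0$, $q_j(t)=q^i$ on $((i-1)\tau,i\tau]$, and $w_j=f_j(q_j)$. Use
\eqref{disc} with $\psi=1$ and with translates of $\psi_2$. By \eqref{kato} and
\eqref{fj}, the following hold uniformly in $j$, in $t$ and over unit intervals $I$:
\begin{itemize}
\item $\int F_j(q_j(t))\le C$, and $\int_{x<-L}F_j(q_j(t))\to0$ as $L\to\infty$;
\item $w_j$ is bounded in $L^2(0,\infty;H^1(I))\cap L^\infty(0,\infty;L^{3/2}(I))$.
\end{itemize}
Hence $w_j$ and $q_j$ are bounded in $L^{7/2}_{\rm loc}$ in space-time. The scheme
also gives $\|q_j(t)-q_j(s)\|_{H^{-2}(I)}\le C(|t-s|+\tau)^{1/2}$. Along a
subsequence, $q_j(t)\rightharpoonup q(t)$ in $L^2$ for every $t$, where $q$ is weakly
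continuous. It follows that $q_j\to q$ in $L^2_{\rm loc}H^{-1}_{\rm loc}$.

Since $f_j(q)\to f(q)$ in $L^{7/4}_{\rm loc}$, for every smooth space-time cutoff
$\chi\ge0$ we obtain
\[
\iint\chi\,(q_j-q)\bigl(w_j-f_j(q)\bigr)\to0 .
\]
The integrand is at least $C^{-1}\chi\min(|q_j-q|^2,|q_j-q|^3)$. So $q_j\to q$
almost everywhere along a subsequence. By the $L^{7/2}$ bound and \eqref{fj},
$w_j\to f(q)$ in $L^2_{\rm loc}$ and $F_j(q_j)\to F(q)$ in $L^1_{\rm loc}$. Thus $q$
solves \eqref{q}, and $f(q)$ has the required $H^1$ bound.

For every $t$ and every weight $\psi\ge0$,
\[
\int\psi F(q(t))\le\liminf_j\int\psi F_j(q_j(t)).
\]
To see this, use $F_j(q_j)\ge F_j(\tilde q)+f_j(\tilde q)(q_j-\tilde q)$ with
$\tilde q=q\mathbf 1_{|q|+|x|\le L}$, and let $j$ and then $L$ tend to infinity. In
particular $q$ is bounded and weakly continuous in $X$. If $\psi(+\infty)=0$, the
integrals on the right converge to the one on the left at $t=0$ and, along a
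further subsequence, at almost every $t$. This follows from the local convergence
and the uniform bound on the left tails.

Finally, sum \eqref{disc} with the weights $\psi(\cdot-Y((i+1)\tau))$ and let
$j\to\infty$. The term with $\psi'w_x^2$ is upper semicontinuous, because
$\psi'\le0$. The other space-time integrals converge. This gives \eqref{LE} and
proves Theorem~\ref{T3}.

\end{document}
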